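# The three phases of Bayesian tracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple random walk on $\mathbb Z^d$ moves through an array of noisy sensors. An observer locates it by Bayes' rule, assuming a signal strength $\beta$ that may differ from the true strength $\mu$. From renormalization arguments and simulations, McCulloch and Nahum predicted that the posterior can behave in three ways: tracking, diffuse failure, and false detection. We prove this classification in every dimension, for all exponential families of sensors with finite exponential moments. Above a critical curve $\mu_c(\beta)$, the tracking error has exponential tails uniformly in time. Below the curve the posterior loses the target. It is then diffuse or concentrated on wrong sites, according to whether $\beta\le\beta_c$ or $\beta>\beta_c$, where $\beta_c$ is the critical point of the directed polymer. When $0<\beta_c<\infty$, the three phases meet at $(\beta_c,\beta_c)$, and the filter with $\beta=\beta_c$ tracks the target whenever any estimator can. The main new step is a time-reversal inequality that bounds the real-time posterior mass at the target by a difference of free energies.

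**Contents.** 1. Introduction. 2. The free energy along the path of the target. 3. The tracking phase. 4. Loss of the target. 5. Diffuse failure and false detection. 6. The Bayes-optimal line. 7. The critical curve. 8. Open problems.

## 1. Introduction

Can a diffusing particle be followed through a field of sensors whose signals are almost all false alarms? The natural procedure is Bayesian filtering. Its output is the endpoint distribution of a directed polymer whose environment has an attractive defect along the path of the particle. Versions of this problem were studied by Jin and Martin [14] and by Kim and Lamacraft [17]. McCulloch and Nahum [21] recently predicted the phase diagram in dimensions two and three, for an observer who may misjudge the quality of the data. To our knowledge, these predictions have had no proof. Our conclusions are, in brief:

- Off a critical curve, the filter does exactly one of three things. It stays within bounded distance of the target, or it spreads out, or it concentrates in the wrong place. The type of failure depends only on the assumed signal strength.
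- An observer who knows the true model succeeds at every positive signal strength if $d\le2$. If $d\ge3$ there is a sharp threshold, equal to $\beta_c$, and the transition is of infinite order.
- For $d\ge3$ the three phases meet at a single point. The filter tuned to that point attains the optimal threshold without knowing the signal strength.

We first define the model, then review earlier work, and then state the theorems.

### 1.1. The tracking model

Let $d\ge1$. Let $\mathfrak L$ be a law on $\mathbb R$, not a point mass, such that
$$\lambda(a):=\log\int e^{ay}\,\mathfrak L(dy)<\infty\quad\text{for all }a\in\mathbb R .$$
Write $\mathfrak L_a(dy):=e^{ay-\lambda(a)}\mathfrak L(dy)$. These laws are strictly stochastically increasing in $a$.

Fix the *true signal strength* $\mu\ge0$. Under $\mathbf P_\mu$, the *target* $X=(X_t)_{t\ge0}$ is a simple random walk on $\mathbb Z^d$ started at the origin. Given $X$, the *readings* $Y(t,x)$, for $t\ge1$ and $x\in\mathbb Z^d$, are independent. Their law is $\mathfrak L_\mu$ if $x=X_t$ and $\mathfrak L$ otherwise.

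The observer assumes that the signal strength is $\beta>0$. With $E$ denoting expectation over an auxiliary simple random walk $S$ started at the origin, put
$$Z_n(x):=E\Big[e^{\beta\sum_{t=1}^nY(t,S_t)};\,S_n=x\Big],\qquad Z_n:=\sum_xZ_n(x),\qquad \pi_n(x):=\frac{Z_n(x)}{Z_n}.$$
We call $\pi_n$ the *filter*. If $\beta=\mu$, it is the conditional law of $X_n$ given the readings up to time $n$. The observer is *underconfident* if $\beta<\mu$ and *overconfident* if $\beta>\mu$. With $|\cdot|$ the $\ell^1$ norm, the mass near the target is
$$m_n(r):=\sum_{x:\,|x-X_n|\le r}\pi_n(x).$$

Gaussian $\mathfrak L$ gives the observations of [17]. Bernoulli $\mathfrak L$ gives those of [21], with $\mu$ and $\beta$ the true and assumed log-odds contrasts. Those papers also let the target stay in place. We use the simple random walk throughout.

### 1.2. Earlier work on polymers and on tracking

#### 1.2.1. The polymer without a target

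Under $\mathbf P_0$ the readings are i.i.d., and $Z_n$ is the partition function of the usual directed polymer. Let $W_n:=e^{-n\lambda(\beta)}Z_n$.

**Theorem A** ([7, 8, 9, 10, 18]). *The limit $p(\beta):=\lim n^{-1}\log Z_n$ exists $\mathbf P_0$-a.s. and equals $\lim n^{-1}\mathbf E_0\log Z_n=\sup_n n^{-1}\mathbf E_0\log Z_n$. The function $p$ is convex, and $p\le\lambda$. There is $\beta_c\in[0,\infty]$ such that $p(\beta)=\lambda(\beta)$ if and only if $\beta\le\beta_c$. Moreover $\beta_c=0$ for $d\le2$, and $\beta_c>0$ for $d\ge3$.*

For example, $\beta_c$ is finite for Gaussian readings, and for Bernoulli readings with mean below $1/(2d)$ [8]. The next statement combines the sharpness theorem of Junk and Lacoin with results of Comets and Yoshida.

**Theorem B** ([15, 16], [10]). *If $0<\beta\le\beta_c$, then $(W_n)$ is uniformly integrable under $\mathbf P_0$. Also, $\pi_n$ rescaled by $\sqrt n$ converges weakly, in $\mathbf P_0$-probability, to the centered Gaussian law with covariance $d^{-1}\mathrm{Id}$.*

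The gap $g(\beta):=\lambda(\beta)-p(\beta)$ opens very slowly.

**Theorem C** ([4], [19]). *If $d=2$, then $\beta^2\log g(\beta)\to-\pi/\mathrm{Var}(\mathfrak L)$ as $\beta\to0$. If $d\ge3$ and $\beta_c<\infty$, then $g(\beta)=o((\beta-\beta_c)^k)$ as $\beta\downarrow\beta_c$, for every $k$.*

For $\beta>\beta_c$, Bates and Chatterjee [3] showed that the mass of $\pi_n$ under $\mathbf P_0$ is asymptotically carried by atoms. The results that we need from their paper are stated as Theorem D in Section 5.

#### 1.2.2. The polymer with a target

Kim and Lamacraft [17] analyzed the model on a tree and argued that there is no transition for $d=1$; see also [11]. McCulloch and Nahum [21] made the following predictions.

- For $d=2$, the Bayes-optimal filter always succeeds, with an uncertainty exponential in $\beta^{-2}$.
- For $d=3$, there are three phases, meeting at a point of the line $\beta=\mu$.
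- The transition along that line is of infinite order.

They also noted that the law of the readings is the size-biased measure of polymer theory, which appears for instance in [5, 15].

Related rigorous work concerns the pinning of a polymer to a fixed line [1], the pinning of one random walk to another without bulk disorder [6], and testing for the presence of a hidden path [2]. These works do not treat the filter.

### 1.3. An overview of the results

The first theorem is the classification.

**Theorem 1.1.** *For each $\beta>0$ there is $\mu_c(\beta)\in[0,\infty]$ with the following properties.*

(a) *(Tracking.) If $\mu>\mu_c(\beta)$, there are $C,c>0$ such that*
$$\mathbf E_\mu[1-m_n(r)]\le Ce^{-cr}\quad\text{for all }n,r\ge0 .$$

(b) *(Loss of the target.) If $\mu<\mu_c(\beta)$, then for each $r$ there is $C$ such that*
$$\frac1n\sum_{t=1}^n\mathbf E_\mu m_t(r)\le C\Big(\frac{\log(n+1)}n\Big)^{1/4}\quad\text{for all }n\ge1,$$
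*and $n^{-1}\sum_{t=1}^nm_t(r)\to0$ almost surely.*

(c) *(Diffuse failure.) If $\mu<\mu_c(\beta)$ and $\beta\le\beta_c$, then $n^{-1}\sum_{t=1}^n\max_x\pi_t(x)\to0$ almost surely.*

(d) *(False detection.) If $\mu<\mu_c(\beta)$ and $\beta>\beta_c$, then for every sequence $\varepsilon_t\to0$,*
$$\frac1n\sum_{t=1}^n\ \sum_{x:\,\pi_t(x)>\varepsilon_t}\pi_t(x)\to1\quad\text{a.s.}$$
*Moreover, for each $\delta\in(0,1)$ there are constants $K<\infty$ and $\theta>0$ such that the following holds almost surely for every $r$. At a set of times $t$ of lower density at least $\theta$, the filter gives mass greater than $1-\delta$ to a set of diameter at most $K$ whose distance from $X_t$ exceeds $r$.*

The second theorem locates the phases.

**Theorem 1.2.** *The function $\mu_c$ is upper semicontinuous, and:*

(a) *$\mu_c(\beta)\ge\beta_c$ for all $\beta>0$.*

(b) *$\mu_c(\beta)<\beta$ for all $\beta>\beta_c$.*

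(c) *If $0<\beta_c<\infty$, then $\mu_c(\beta_c)=\beta_c$, and $\mu_c$ is continuous at $\beta_c$.*

(d) *If $d\ge3$, then $\mu_c(\beta)\to\infty$ as $\beta\to0$.*

Thus for $d\le2$, every filter with $\beta\le\mu$ tracks the target. For $d\ge3$ and $\beta_c<\infty$, all three phases occur, and $(\beta_c,\beta_c)$ is the only point common to their closures. By (d), underconfidence alone can cause failure for $d\ge3$, however strong the signal is.

The third theorem concerns the best possible performance. For $\mu=\beta$, let $q^-(\beta)$ and $q^+(\beta)$ be the lower and upper limits of the *contact fraction* $n^{-1}\sum_{t=1}^n\mathbf E_\beta\pi_t(X_t)$.

**Theorem 1.3.**

(a) *If $\mu>\beta_c$, then the filter with $\beta=\mu$ satisfies the conclusion of Theorem 1.1(a). If $\beta_c>0$, so does the filter with $\beta=\beta_c$.*

(b) *If $0<\mu\le\beta_c$, then any estimators $\widehat X_n$ based on the readings up to time $n$ satisfy*
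$$\limsup_{n\to\infty}\mathbf P_\mu\big(\|\widehat X_n-X_n\|_2\le r\sqrt n\big)\le \mathbb P(\|G\|_2\le r)\quad\text{for all }r>0,$$
*where $G$ is centered Gaussian with covariance $d^{-1}\mathrm{Id}$. This is the performance of the guess $\widehat X_n=0$.*

(c) *If $d=2$, then $e^{-C/\beta^2}\le q^-(\beta)\le q^+(\beta)\le e^{-c/\beta^2}$ for small $\beta$. If $d\ge3$ and $\beta_c<\infty$, then $q^+(\beta)=o((\beta-\beta_c)^k)$ as $\beta\downarrow\beta_c$, for every $k$.*

We do not prove every prediction of [21]. In particular, we do not show that overconfidence alone can cause failure at a signal strength $\mu>\beta_c$. So for $d=2$ we do not show that the false detection phase is nonempty. Theorem 1.1 also leaves out the critical curve itself.

The curve is defined by comparing two free energies, as in the theory of pinning models [12], and Theorem 1.1(a) follows from a decomposition at the last contact with the target. The difficulty lies below the curve. Equality of free energies shows that a posterior *path* rarely touches the target. But the filter at time $t$ is not a marginal of a longer path, and it could conceivably favor the target at many times and be overruled later.

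To exclude this, we tie the path to the target at both ends. Its position at an intermediate time is then governed by two independent filters, one running forward and one backward. If each of them often found the target, so would the path (Lemma 4.1). Once the target is lost, it perturbs the dynamics of the filter by a vanishing amount on average, and the variational formula of [3] identifies the limiting behavior.

## 2. The free energy along the path of the target

In this section we construct the critical curve. Constants $C,c>0$ may change from line to line. They may depend on $d,\mathfrak L,\beta,\mu$ and other fixed parameters, but not on time.

### 2.1. Definitions

Let
$$M:=\max_{a\in\{0,\mu\}}\int e^{2\beta|y|}\,\mathfrak L_a(dy).$$
Let $Y^\circ$ be obtained from $Y$ by replacing each $Y(t,X_t)$ with a fresh variable of law $\mathfrak L$. Then $Y^\circ$ is i.i.d. and independent of $X$. Let $\mathcal F_t$ be generated by $X$, $Y$ and $Y^\circ$ up to time $t$.

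Seen from the target, the data
$$\zeta_t:=\big(X_t-X_{t-1},\ Y(t,X_t+\cdot)\big),\qquad t\ge1,$$
are i.i.d., and the two components of $\zeta_t$ are independent.

For $s\le t$, give a nearest-neighbor path $\gamma$ on the time interval $[s,t]$ the weight
$$(2d)^{-(t-s)}\exp\Big(\beta\sum_{j=s+1}^tY(j,\gamma_j)\Big).$$
Let $A_{s,t}$ be the total weight of the paths from $X_s$ to $X_t$. Let $B_{s,t}$ be the total weight of the paths from $X_s$ with $\gamma_j\ne X_j$ for all $s<j\le t$. Write $A_n:=A_{0,n}=Z_n(X_n)$ and $B_n:=B_{0,n}$.

The pair $(A_{s,t},B_{s,t})$ is the same function of $\zeta_{s+1},\dots,\zeta_t$ as $(A_{t-s},B_{t-s})$ is of $\zeta_1,\dots,\zeta_{t-s}$. Concatenating paths, and splitting a path at its last contact with the target, give
$$A_{s,u}\ge A_{s,t}A_{t,u}\quad(s\le t\le u),\qquad Z_n=\sum_{s=0}^nA_sB_{s,n}.\tag{2.1}$$
Since $A_n$ is at least the weight of the path $X$ and at most $Z_n$,
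$$\mathbf E_\mu A_n\le M^n,\qquad \mathbf E_\mu A_n^{-1}\le(2dM)^n.\tag{2.2}$$
We will also use the elementary inequality
$$e^{\theta u}\le1+\theta u+\theta^2e^{|u|}\qquad(|\theta|\le1,\ u\in\mathbb R).\tag{2.3}$$

### 2.2. Two estimates without a target

The first estimate is standard [8, 20]. We include the proof because we need it for fixed endpoints.

**Lemma 2.1.** *Let $V$ be $Z_n$, or $Z_n(x)$ for a site $x$ reachable in $n$ steps. For $|\theta|\le1$,*
$$\mathbf E_0\exp\big(\theta(\log V-\mathbf E_0\log V)\big)\le\exp(4M^2\theta^2n).$$

*Proof.* Write $V=V_te^{u_t}$, where $V_t$ omits the readings at time $t$. Then $e^{u_t}=\sum_y\alpha(y)e^{\beta Y(t,y)}$ for a probability vector $\alpha$ that does not depend on those readings. Since $e^{-u_t}\le\sum_y\alpha(y)e^{-\beta Y(t,y)}$, the mean of $e^{|u_t|}$ given the readings at all other times is at most $2M$.

Let $\mathcal G_t$ be generated by the readings up to time $t$. The martingale increment of $\log V$ at time $t$ is $\xi_t=\mathbf E_0[u_t\mid\mathcal G_t]-\mathbf E_0[u_t\mid\mathcal G_{t-1}]$. By Jensen's inequality, $\mathbf E_0[e^{|\xi_t|}\mid\mathcal G_{t-1}]\le4M^2$. Now (2.3) gives $\mathbf E_0[e^{\theta\xi_t}\mid\mathcal G_{t-1}]\le e^{4M^2\theta^2}$, and the claim follows by iteration. ∎

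The quantity $B_{s,n}$ uses no reading on the target. It is therefore at most the partition function of $Y^\circ$ started from $(s,X_s)$, which has the $\mathbf P_0$-law of $Z_{n-s}$. By Lemma 2.1 and Theorem A, for each $\varepsilon>0$ there is $c>0$ such that
$$\mathbf P_\mu\big(\log B_{s,n}>(n-s)p(\beta)+\varepsilon n\big)\le e^{-cn}\qquad(0\le s\le n).\tag{2.4}$$

**Lemma 2.2.** *For all $n\ge1$, $\ \mathbf E_0\log A_n\ge np(\beta)-C\sqrt{n\log(n+1)}$.*

*Proof.* We begin with the fractional moment bound of [9]. For $\theta\in(0,1]$, subadditivity of $u\mapsto u^\theta$ and independence give $\mathbf E_0Z_{km}^\theta\le\big(\sum_x\mathbf E_0Z_m(x)^\theta\big)^k$. Apply Jensen's inequality, let $k\to\infty$, and use Lemma 2.1:
$$\theta mp(\beta)\le d\log(2m+1)+\theta\max_x\mathbf E_0\log Z_m(x)+C\theta^2m .$$
Taking $\theta^2=\log(m+1)/m$ produces a site $x$ with
$$\mathbf E_0\log Z_m(x)\ge mp(\beta)-C\sqrt{m\log(m+1)}.$$
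By concatenation and symmetry, $\mathbf E_0\log Z_{2m}(0)\ge2\,\mathbf E_0\log Z_m(x)$.

If $z$ is reachable in $n$ steps, then $n-|z|=2m$ for some $m\ge0$. Follow one fixed path from $0$ to $z$ during the last $|z|$ steps. This gives
$$\mathbf E_0\log Z_n(z)\ge np(\beta)-C|z|-C\sqrt{n\log(n+1)}.$$
Under $\mathbf P_0$, the site $X_n$ is independent of the readings, and $\mathbf E_0|X_n|\le\sqrt{dn}$. ∎

### 2.3. Definition of the critical curve

**Proposition 2.3.** *Let $F(\beta,\mu):=\sup_{n\ge1}n^{-1}\mathbf E_\mu\log A_n$. Then*
$$\lim_n\frac{\mathbf E_\mu\log A_n}n=\lim_n\frac{\log A_n}n=\lim_n\frac{\log Z_n}n=F(\beta,\mu)\quad\mathbf P_\mu\text{-a.s.}$$
*The function $F$ is finite, lower semicontinuous and nondecreasing in $\mu$, and $F(\beta,0)=p(\beta)$.*

*Proof.* Finiteness and the first two limits follow from (2.1), (2.2) and Kingman's theorem. Each $\mathbf E_\mu\log A_n$ is continuous in $(\beta,\mu)$ by dominated convergence, and nondecreasing in $\mu$ by stochastic domination. Lemma 2.2 and the bound $A_n\le Z_n$ give $F(\beta,0)=p(\beta)$. In particular $F\ge p$.

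Fix $\varepsilon>0$. By (2.4) and Borel–Cantelli, almost surely for all large $n$ and all $s\le n$,
$$\log B_{s,n}\le(n-s)F+\varepsilon n\qquad\text{and}\qquad\log A_s\le sF+\varepsilon n .$$
Then (2.1) gives $\limsup n^{-1}\log Z_n\le F+2\varepsilon$. The matching lower bound follows from $Z_n\ge A_n$. ∎

We define
$$\mu_c(\beta):=\inf\{\mu\ge0:F(\beta,\mu)>p(\beta)\},$$
with $\inf\varnothing=\infty$. Since $p$ is continuous, the set $\{F>p\}$ is open. Hence $\mu_c$ is upper semicontinuous, and
$$F(\beta,\mu)>p(\beta)\ \text{ if }\mu>\mu_c(\beta),\qquad F(\beta,\mu)=p(\beta)\ \text{ if }\mu\le\mu_c(\beta).\tag{2.5}$$

## 3. The tracking phase

Above the curve, leaving the target has a cost proportional to the time spent away from it.

*Proof of Theorem 1.1(a).* Write $p=p(\beta)$. By (2.5), there are $\varepsilon>0$ and $\ell\ge1$ with $\mathbf E_\mu\log A_\ell>\ell(p+3\varepsilon)$. By (2.2), for some small $\theta>0$,
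$$\mathbf E_\mu A_\ell^{-\theta}\le e^{-\theta\ell(p+3\varepsilon)}.$$
Cut $[0,m]$ into blocks of length $\ell$ and a remainder. By (2.1) and independence, $\mathbf E_\mu A_m^{-\theta}\le Ce^{-\theta m(p+3\varepsilon)}$. Hence
$$\mathbf P_\mu\big(\log A_m\le m(p+2\varepsilon)\big)\le Ce^{-cm}.$$
Together with (2.4), this shows that $B_m/A_m\le e^{-\varepsilon m}$ outside an event of probability $Ce^{-cm}$. Therefore
$$\mathbf E_\mu\min\{1,B_m/A_m\}\le Ce^{-cm}.\tag{3.1}$$

A path whose last contact is at time $s$ ends within distance $2(n-s)$ of $X_n$. Also $Z_n\ge A_sA_{s,n}$. So
$$1-m_n(r)\le\sum_{s:\,2(n-s)>r}\frac{A_sB_{s,n}}{Z_n}\le\sum_{s:\,2(n-s)>r}\min\Big\{1,\frac{B_{s,n}}{A_{s,n}}\Big\}.$$
Take expectations and apply (3.1) with $m=n-s$. ∎

**Remark.** If a mode of $\pi_n$ is farther than $r$ from $X_n$, then $1-m_n(r)\ge(1+(2r+1)^d)^{-1}$. So the error of the mode also has exponential tails, uniformly in $n$.

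## 4. Loss of the target

It is convenient to work with the prediction made just before the readings at time $t$ arrive. Writing $y\sim x$ for neighboring sites, let
$$\hat\pi_t(x):=\frac1{2d}\sum_{y\sim x}\pi_{t-1}(y),\qquad a_t:=\mathbf E_\mu\hat\pi_t(X_t).$$
Then
$$\pi_t(x)=\frac{\hat\pi_t(x)e^{\beta Y(t,x)}}{U_t},\qquad U_t:=\frac{Z_t}{Z_{t-1}}=\sum_x\hat\pi_t(x)e^{\beta Y(t,x)}.$$
Condition on $\mathcal F_{t-1}$ and $X_t$. The mean of $e^{\beta Y(t,X_t)}/U_t$ is at most $M$, by Cauchy–Schwarz and the bound $U_t^{-2}\le\sum_x\hat\pi_t(x)e^{-2\beta Y(t,x)}$. It is at least $M^{-2}$, by Jensen's inequality applied to its logarithm. Thus
$$M^{-2}a_t\le\mathbf E_\mu\pi_t(X_t)\le Ma_t.\tag{4.1}$$

### 4.1. A time-reversal inequality

Bounding the contacts of a path by varying the strength of the defect is familiar from pinning models [12, 13]. The forward–backward product formula below is also standard; see [21, Eq. (7)]. Fixing the terminal point at $X_N$ makes the backward factor an exact copy of the filter, and this turns a bound on contacts into a bound on $a_t$.

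**Lemma 4.1.** *For $0\le\mu<\mu'$ there is $\kappa>0$ such that, for all $N\ge2$,*
$$\kappa\sum_{t=1}^{N-1}a_ta_{N-t}\le\mathbf E_{\mu'}\log A_N-\mathbf E_\mu\log A_N,$$
*where the $a_t$ are computed under $\mathbf P_\mu$.*

*Proof.* Couple the two models so that they share $X$ and all readings off the target. On the target, use independent monotone couplings of $\mathfrak L_\mu$ and $\mathfrak L_{\mu'}$. The second model then has reading $Y(t,X_t)+\Delta_t$, where $\Delta_t\ge0$ is not almost surely zero. Let $A_N'$ be its version of $A_N$, and write $\mathbf E$ for expectation under the coupling.

Let $\rho$ be the probability measure on paths from $0$ to $X_N$ that is proportional to their weights in the first model. By Jensen's inequality,
$$\log A_N'-\log A_N\ge\beta\sum_{t=1}^{N-1}\Delta_t\,\rho(\gamma_t=X_t).\tag{4.2}$$

Fix $1\le t\le N-1$. Reversing the part of the path after time $t$ shows that
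$$\rho(\gamma_t=x)\ \propto\ \hat\pi_t(x)\,e^{\beta Y(t,x)}\,\sigma_t(x),\tag{4.3}$$
where $\sigma_t$ is the probability vector proportional to
$$x\mapsto E\Big[e^{\beta\sum_{j=1}^{N-t-1}Y(N-j,\,X_N+S_j)};\ X_N+S_{N-t}=x\Big].$$
Thus $\sigma_t(X_N+\cdot)$ is the prediction at time $N-t$ computed from the reversed data
$$\widetilde X_j:=X_{N-j}-X_N,\qquad\widetilde Y(j,z):=Y(N-j,X_N+z),\qquad1\le j\le N-1 .$$
These have the same law as the original data at those times. Hence $\mathbf E\,\sigma_t(X_t)=a_{N-t}$.

The following three objects are independent:

- $\hat\pi_t(X_t+\cdot)$, a function of $\zeta_1,\dots,\zeta_{t-1}$ and $X_t-X_{t-1}$;
- $\sigma_t(X_t+\cdot)$, a function of $\zeta_{t+1},\dots,\zeta_N$;
- the pair $(Y(t,X_t+\cdot),\Delta_t)$.

Put $w_t:=e^{\beta Y(t,X_t)}$. Since $\sigma_t\le1$ and $\hat\pi_t\le1$, (4.3) gives
$$\rho(\gamma_t=X_t)\ge\frac{\hat\pi_t(X_t)\,\sigma_t(X_t)\,w_t}{w_t+\sum_{x\ne X_t}\hat\pi_t(x)e^{\beta Y(t,x)}}.$$
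Integrate first over the readings at time $t$ off the target. The sum in the denominator has mean at most $M$, so convexity and independence give
$$\mathbf E\big[\Delta_t\,\rho(\gamma_t=X_t)\big]\ge a_t\,a_{N-t}\,\mathbf E\Big[\frac{\Delta_1w_1}{w_1+M}\Big].$$
The last expectation is positive. Substituting into (4.2) completes the proof. ∎

### 4.2. Proof that the target is lost

The next lemma passes from the target's site to nearby sites.

**Lemma 4.2.** *If $k\ge1$ and $|z|\le2k$, then $\mathbf E_\mu\pi_t(X_t+z)\le(2dM)^{2k}a_{t+k}$.*

*Proof.* If $|z|$ is odd, the left side vanishes by parity. Otherwise there are $k$-step paths $\gamma$ from $z$ and $\gamma'$ from $0$ with the same endpoint. The event $H$ that $X_{t+j}=X_t+\gamma_j'$ for all $j\le k$ has probability $(2d)^{-k}$ and is independent of $\mathcal F_t$. On $H$,
$$\hat\pi_{t+k}(X_{t+k})\ge(2d)^{-k}\pi_t(X_t+z)\,Q,\qquad Q:=\frac{Z_t}{Z_{t+k-1}}\,e^{\beta\sum_{j=1}^{k-1}Y(t+j,\,X_t+\gamma_j)}.$$
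Given $\mathcal F_t$ and $H$, the ratio $Z_{t+k-1}/Z_t$ has mean at most $M^k$, and the exponent in $Q$ has mean at least $-k\log M$. By Jensen's inequality, $\log Q$ has conditional mean at least $-2k\log M$. So $Q$ has conditional mean at least $M^{-2k}$. ∎

We will use twice the following observation about nonnegative random variables $b_t$:
$$\sum_{t\le n}\mathbf E_\mu b_t=O(n^{4/5})\quad\Longrightarrow\quad\frac1n\sum_{t\le n}b_t\to0\quad\text{a.s.}\tag{4.4}$$
Indeed, $\sum_j2^{-j}\sum_{t\le2^j}b_t$ has finite mean. This gives convergence along powers of two, and monotonicity of the partial sums handles the other $n$.

*Proof of Theorem 1.1(b).* Choose $\mu'$ with $\mu<\mu'<\mu_c(\beta)$. By (2.5), $\mathbf E_{\mu'}\log A_N\le Np(\beta)$. By monotonicity in $\mu$ and Lemma 2.2,
$$\mathbf E_\mu\log A_N\ge Np(\beta)-C\sqrt{N\log(N+1)}.$$
Apply Lemma 4.1 and sum over $N\le2n$:
$$\Big(\sum_{t=1}^na_t\Big)^2\le\sum_{N=2}^{2n}\sum_{t=1}^{N-1}a_ta_{N-t}\le Cn^{3/2}\sqrt{\log(n+1)}.\tag{4.5}$$
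By Lemma 4.2, for each $r$ there are $k$ and $C$ with $\mathbf E_\mu m_t(r)\le Ca_{t+k}$ for all $t$. The first claim follows from (4.5), and the second from (4.4). ∎

## 5. Diffuse failure and false detection

Below the curve, the law of the readings may be singular with respect to $\mathbf P_0$, so almost sure statements about the ordinary polymer do not transfer directly. We compare the two dynamics one step at a time instead.

### 5.1. The limiting objects

We use the space of partitioned subprobability measures of Bates and Chatterjee, a lattice version of the compactification of Mukherjee and Varadhan [22]. Only the following properties are needed. Here a *vector* means a finitely supported probability vector on $\mathbb Z^d$.

**Theorem D** ([3, Theorems 2.8, 4.7 and 5.2, Proposition 3.2, Lemmas 5.4, 6.1 and 7.1, and the proof of Theorem 7.3]). *There is a compact metric space $(\mathcal S,\mathsf d)$ in which each vector defines a point, with $\mathsf d(f,f')\le2\|f-f'\|_1$, such that the following hold.*

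(i) *There are a Feller transition kernel $T$ on $\mathcal S$ and a continuous function $R:\mathcal S\to\mathbb R$ with this property. For a vector $f$ and i.i.d. variables $\eta_x$ of law $\mathfrak L$, put $\tilde f(x):=(2d)^{-1}e^{\beta\eta_x}\sum_{y\sim x}f(y)$. Then $Tf$ is the law of $\tilde f/\|\tilde f\|_1$, and $R(f)$ is the mean of $\log\|\tilde f\|_1$.*

(ii) *If $\mathcal K$ is the set of $T$-invariant probability measures, then $p(\beta)=\min_{\nu\in\mathcal K}\int R\,d\nu$. We write $\mathcal M$ for the set of minimizers.*

(iii) *The map $f\mapsto\max_xf(x)$ extends continuously to $\mathcal S$. If $\beta\le\beta_c$, its integral against any $\nu\in\mathcal K$ is zero.*

(iv) *For $\varepsilon\in(0,1)$, the map $\|f\|_\varepsilon:=\sum_{x:f(x)>\varepsilon}f(x)$ extends to a lower semicontinuous function $\mathcal S\to[0,1]$. If $\beta>\beta_c$ and $\nu\in\mathcal M$, then $\int\|f\|_\varepsilon\,\nu(df)\to1$ as $\varepsilon\to0$.*

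(v) *There are open sets $\mathcal V_{\delta,K}\subset\mathcal S$ such that a vector lies in $\mathcal V_{\delta,K}$ exactly when it gives mass greater than $1-\delta$ to some set of diameter at most $K$. If $\beta>\beta_c$, then for each $\delta\in(0,1)$ there are $K$ and $\theta>0$ with $\nu(\mathcal V_{\delta,K})\ge\theta$ for all $\nu\in\mathcal M$.*

The bound $\mathsf d(f,f')\le2\|f-f'\|_1$ comes from using the identity map in the definition of the metric in [3].

### 5.2. The empirical measure of the filter

Let $\nu_n:=n^{-1}\sum_{t=0}^{n-1}\delta_{\pi_t}$, a random probability measure on $\mathcal S$.

**Proposition 5.1.** *If $\mu<\mu_c(\beta)$, then $\mathbf P_\mu$-a.s. every weak limit point of $(\nu_n)$ belongs to $\mathcal M$.*

*Proof.* Let $\pi_t^\circ$ be the vector proportional to $\hat\pi_t(x)e^{\beta Y^\circ(t,x)}$. Given $\mathcal F_{t-1}$, its law is $T\pi_{t-1}$. The vectors $\pi_t$ and $\pi_t^\circ$ are proportional off the site $X_t$, so
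$$\|\pi_t-\pi_t^\circ\|_1=2\,|\pi_t(X_t)-\pi_t^\circ(X_t)|.$$
The upper bound in (4.1) holds for $\pi_t^\circ$ with the same proof. Hence $\mathbf E_\mu\mathsf d(\pi_t,\pi_t^\circ)\le8Ma_t$. By (4.4) and (4.5),
$$\frac1n\sum_{t=1}^n\mathsf d(\pi_t,\pi_t^\circ)\to0\quad\text{a.s.}\tag{5.1}$$

Let $\varphi:\mathcal S\to\mathbb R$ be Lipschitz, and let $T\varphi(f)$ be its integral against $Tf$. The variables $\varphi(\pi_t^\circ)-T\varphi(\pi_{t-1})$ are bounded martingale differences, so their averages tend to zero almost surely. By (5.1), it follows that $\int(\varphi-T\varphi)\,d\nu_n\to0$ almost surely. Apply this to a countable family of Lipschitz functions that is dense in $C(\mathcal S)$. Since $T\varphi$ is continuous, almost surely every limit point of $(\nu_n)$ lies in $\mathcal K$.

Next, $\log Z_n=\sum_{t=1}^n\log U_t$, and $\mathbf E_\mu e^{|\log U_t|}\le2M$. The strong law for martingales therefore gives
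$$\frac1n\log Z_n-\frac1n\sum_{t=1}^n\mathbf E_\mu[\log U_t\mid\mathcal F_{t-1}]\to0\quad\text{a.s.}$$
Because $\mathfrak L_\mu$ dominates $\mathfrak L$, we have $\mathbf E_\mu[\log U_t\mid\mathcal F_{t-1}]\ge R(\pi_{t-1})$. By Proposition 2.3 and (2.5),
$$\limsup_{n\to\infty}\int R\,d\nu_n\le F(\beta,\mu)=p(\beta)\quad\text{a.s.}$$
Since $R$ is continuous, Theorem D(ii) shows that every limit point is a minimizer. ∎

*Proof of Theorem 1.1(c) and (d).* Work on the almost sure event of Proposition 5.1. By compactness, every subsequence of $(\nu_n)$ has a further subsequence converging to some $\nu\in\mathcal M$. Part (c) is then immediate from Theorem D(iii).

Suppose that $\beta>\beta_c$, and fix $\varepsilon\in(0,1)$. We have $\varepsilon_t<\varepsilon$ for large $t$. Along a subsequence converging to $\nu$, lower semicontinuity gives
$$\liminf\frac1n\sum_{t=1}^n\ \sum_{x:\,\pi_t(x)>\varepsilon_t}\pi_t(x)\ge\int\|f\|_\varepsilon\,\nu(df).$$
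Letting $\varepsilon\to0$ proves the first claim of (d).

Take $K$ and $\theta$ from Theorem D(v). Since $\mathcal V_{\delta,K}$ is open, $\liminf_n\nu_n(\mathcal V_{\delta,K})\ge\theta$. If a set of diameter at most $K$ has $\pi_t$-mass greater than $1-\delta$ and comes within distance $r$ of $X_t$, then $m_t(r+K)>1-\delta$. By part (b), such times have density zero. This proves the second claim. ∎

## 6. The Bayes-optimal line

In this section $\mu=\beta$. Then $W_n$ is the density of the readings up to time $n$ under $\mathbf P_\beta$ with respect to $\mathbf P_0$. Define the information rate
$$I(\beta):=F(\beta,\beta)-\lambda(\beta).$$
We compare it with the contact fraction and with the gap $g$. The comparison of entropy increments with $\sum_x\hat\pi_t(x)^2$ parallels the analysis of the ordinary polymer in [8].

**Proposition 6.1.** *Fix $\beta_0<\infty$. There are $C,c>0$, depending only on $\beta_0$, $\mathfrak L$ and $d$, such that for $\beta_c<\beta\le\beta_0$,*
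$$c\,g(\beta)^2\le I(\beta)\le C\,g(\beta)^{1/4}\qquad\text{and}\qquad c\,I(\beta)\le q^-(\beta)\le q^+(\beta)\le C\beta^{-4}I(\beta).$$
*In particular, $F(\beta,\beta)>\lambda(\beta)$ whenever $\beta>\beta_c$.*

*Proof.* The quantities $M$, $g$ and $I$ are bounded for $\beta\le\beta_0$, and all constants below are uniform in this range.

*Step 1: the lower bound on $I$.* By Lemma 2.1 with $\theta$ a small multiple of $g$, we have $\mathbf P_0(W_n>e^{-gn/2})\le e^{-c_1g^2n}$ for some $c_1>0$. Hence
$$\mathbf P_\beta\big(W_n\le e^{c_1g^2n/2}\big)=\mathbf E_0\big[W_n;\,W_n\le e^{c_1g^2n/2}\big]\le e^{-gn/2}+e^{-c_1g^2n/2}\to0 .$$
Proposition 2.3 gives $I\ge c_1g^2/2$.

*Step 2: relative entropy.* Let $\phi(u):=u\log u$ and $h_n:=\mathbf E_0\phi(W_n)=\mathbf E_\beta\log W_n$. Under $\mathbf P_0$, given the readings up to time $m$, the ratio $W_{m+n}/W_m$ is a convex combination of copies of $W_n$. Convexity of $\phi$ gives $h_{m+n}\le h_m+h_n$.

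Also $\log A_n=\log Z_n+\log\pi_n(X_n)$, and $-\mathbf E_\beta\log\pi_n(X_n)$ is the conditional entropy of $X_n$ given the readings. Therefore
$$h_n-d\log(2n+1)\le\mathbf E_\beta\log A_n-n\lambda(\beta)\le h_n .\tag{6.1}$$
It follows that $I=\lim h_n/n=\inf h_n/n$.

*Step 3: the contact fraction.* Put $\bar U_t:=W_t/W_{t-1}$, so that $h_t-h_{t-1}=\mathbf E_0[W_{t-1}\phi(\bar U_t)]$. Under $\mathbf P_0$ and given the earlier readings, $\bar U_t$ is the $\hat\pi_t$-average of i.i.d. weights. These have mean one, variance $v\in[c\beta^2,C]$, and bounded third moment.

Let $J_t:=\sum_x\hat\pi_t(x)^2$. The conditional mean of $(\bar U_t-1)^2$ is $vJ_t$, and that of $(\bar U_t-1)^2(1+\bar U_t)$ is at most $CJ_t$. Moreover
$$\frac{(u-1)^2}{2(1+u)}\le\phi(u)-u+1\le(u-1)^2 .$$
By Cauchy–Schwarz, the conditional mean of $\phi(\bar U_t)$ lies between $cv^2J_t$ and $vJ_t$.

Under $\mathbf P_\beta$, the vector $\hat\pi_t$ is the conditional law of $X_t$ given the earlier readings. So $\mathbf E_0[W_{t-1}J_t]=\mathbf E_\beta J_t=a_t$, and
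$$c\beta^4a_t\le h_t-h_{t-1}\le Ca_t .$$
Summing over $t$ and using (4.1) gives the bounds on $q^\pm$.

*Step 4: the upper bound on $I$.* Let $\ell:=\lceil16d^2/I^2\rceil$, so that $d\log(2\ell+1)\le2d\sqrt\ell\le\ell I/2$. Put $\Gamma:=\ell^{-1}\log A_\ell-\lambda(\beta)$. By Step 2, $\mathbf E_\beta\Gamma\ge I/2$. By (2.2) and Jensen's inequality, $\mathbf E_\beta e^{|\Gamma|}\le C$.

Take $\theta\le1/2$ to be a sufficiently small multiple of $I$. Then (2.3) gives
$$\mathbf E_\beta e^{-\theta\Gamma}\le1-\theta I/2+C\theta^2\le e^{-cI^2}.$$
With $\tau:=\theta/\ell$, the bound $Z_{k\ell}\ge A_{k\ell}$ and (2.1) yield
$$\mathbf E_0W_{k\ell}^{1-\tau}=\mathbf E_\beta W_{k\ell}^{-\tau}\le e^{-cI^2k}.$$
Apply Jensen's inequality and let $k\to\infty$. We obtain $g\ge cI^2/\ell\ge cI^4$. ∎

## 7. The critical curve

It remains to prove Theorems 1.2 and 1.3. Upper semicontinuity of $\mu_c$ was shown in Section 2.3.

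*Proof of Theorem 1.2(a) and Theorem 1.3(b).* Let $0<\mu\le\beta_c$. By Theorem B at inverse temperature $\mu$, the likelihood ratios of the readings are uniformly integrable. So the law of $Y$ under $\mathbf P_\mu$ is absolutely continuous with respect to its law under $\mathbf P_0$.

For every $\beta$, it follows that $n^{-1}\log Z_n\to p(\beta)$ holds $\mathbf P_\mu$-a.s. By Proposition 2.3 and (2.5), $\mu\le\mu_c(\beta)$. This proves Theorem 1.2(a).

Now take $\beta=\mu$. The probability in Theorem 1.3(b) is at most the $\mathbf P_\mu$-mean of the largest $\pi_n$-mass of a Euclidean ball of radius $r\sqrt n$. By absolute continuity, the central limit theorem of Theorem B holds in $\mathbf P_\mu$-probability. Weak convergence to a nondegenerate Gaussian law is uniform over balls, and the centered ball has the largest Gaussian measure among balls of its radius. Bounded convergence completes the proof. ∎

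*Proof of Theorem 1.2(b).* If $\beta>\beta_c$, Proposition 6.1 gives $F(\beta,\beta)>\lambda(\beta)\ge p(\beta)$. Now use (2.5). ∎

*Proof of Theorem 1.2(c).* Fix $\mu>\beta_c$. We will compare the model with parameters $(\beta_c,\mu)$ to a Bayes-optimal model slightly above the threshold, one reading at a time.

Let $w_b(y):=e^{by-\lambda(b)}$, and set
$$\psi_s(w):=\frac{\log(1-s+sw)}s\quad(0<s\le1),\qquad\psi_0(w):=w-1 .$$
Each $\psi_s$ is concave and strictly increasing, and $\log w\le\psi_s(w)\le w-1$. By dominated convergence,
$$H(s,b,a):=\int\psi_s(w_b(y))\,\mathfrak L_a(dy)$$
is jointly continuous. We claim that there is $\beta'>\beta_c$ such that, for all $s\in[0,1]$,
$$H(s,\beta_c,\mu)\ge H(s,\beta',\beta')\qquad\text{and}\qquad H(s,\beta_c,0)\ge H(s,\beta',0).\tag{7.1}$$

Strict stochastic domination gives $H(s,\beta_c,\mu)>H(s,\beta_c,\beta_c)$ for every $s$. By continuity and compactness of $[0,1]$, the first inequality holds when $\beta'$ is close enough to $\beta_c$.

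The second inequality holds for every $\beta'>\beta_c$. Indeed, $w_{\beta'}-w_{\beta_c}$ changes sign once, from negative to positive, at some point $y_0$. Also $y\mapsto\psi_s'(w_{\beta_c}(y))$ is nonincreasing. By concavity,
$$\psi_s(w_{\beta'})-\psi_s(w_{\beta_c})\le\psi_s'(w_{\beta_c})\,(w_{\beta'}-w_{\beta_c})\le\psi_s'(w_{\beta_c}(y_0))\,(w_{\beta'}-w_{\beta_c}).$$
The right side has $\mathfrak L$-integral zero, which proves the claim.

Given $X$, the quantity $e^{-n\lambda(\beta)}A_n$ is a function of finitely many independent weights $w_\beta(Y(t,x))$. As a function of any one weight $w$, it has the form $u+u'w$ with $u,u'\ge0$ and $u+u'>0$. Moreover
$$\log(u+u'w)=\log(u+u')+s\,\psi_s(w),\qquad s=\frac{u'}{u+u'}.$$
Replace the weights of the model $(\beta_c,\mu)$ one at a time by those of the model $(\beta',\beta')$. By (7.1), no replacement increases the expected logarithm. Dividing by $n$ and letting $n\to\infty$ gives
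$$F(\beta_c,\mu)-\lambda(\beta_c)\ge F(\beta',\beta')-\lambda(\beta')>0,$$
where the last inequality is Proposition 6.1.

Since $p(\beta_c)=\lambda(\beta_c)$, we conclude that $\mu>\mu_c(\beta_c)$. As $\mu>\beta_c$ was arbitrary, part (a) gives $\mu_c(\beta_c)=\beta_c$. Continuity at $\beta_c$ follows from part (a) and upper semicontinuity. ∎

*Proof of Theorem 1.2(d).* Fix $\mu$, and let $\chi:=\lambda(\beta+\mu)-\lambda(\beta)-\lambda(\mu)\ge0$. Integrating out the readings gives
$$\mathbf E_\mu W_n=\mathbf E_\mu E\exp\Big(\chi\sum_{t=1}^n\mathbf 1\{S_t=X_t\}\Big).$$
For $d\ge3$, the total number of meetings of $S$ and $X$ has a geometric law. Since $\chi\to0$ as $\beta\to0$, the right side is bounded in $n$ for small $\beta$. For such $\beta\le\beta_c$, Jensen's inequality gives $F(\beta,\mu)\le\lambda(\beta)=p(\beta)$. Hence $\mu_c(\beta)\ge\mu$. ∎

*Proof of Theorem 1.3(a) and (c).* Part (a) follows from Theorem 1.1(a) and Theorem 1.2(b),(c). Part (c) follows from Proposition 6.1 and Theorem C. ∎

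## 8. Open problems

1. For $d=2$, is $\mu_c(\beta)>0$? It is predicted in [21] that this holds, and that $\mu_c(\beta)/\beta\to1$ as $\beta\to0$. For $d=1$, the prediction of [17] is that $\mu_c$ vanishes identically.
2. What happens on the critical curve? Lemma 4.1 needs a strictly stronger signal at which the two free energies still agree, so it gives no information there.
3. Do the conclusions of Theorem 1.1(b)–(d) have versions without time averaging? In the diffuse phase, does the filter satisfy the central limit theorem for all $\mu<\mu_c(\beta)$?
4. Is $I(\beta)=g(\beta)^{1+o(1)}$ as $\beta\downarrow\beta_c$? For $d=2$, this would determine the constant in the exponent of Theorem 1.3(c).

## References

[1] K. S. Alexander and G. Yıldırım. Directed polymers in a random environment with a defect line. *Electron. J. Probab.* 20 (2015).

[2] E. Arias-Castro, E. J. Candès, H. Helgason and O. Zeitouni. Searching for a trail of evidence in a maze. *Ann. Statist.* 36 (2008).

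[3] E. Bates and S. Chatterjee. The endpoint distribution of directed polymers. *Ann. Probab.* 48 (2020).

[4] Q. Berger and H. Lacoin. The high-temperature behavior for the directed polymer in dimension 1+2. *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).

[5] M. Birkner. A condition for weak disorder for directed polymers in random environment. *Electron. Commun. Probab.* 9 (2004).

[6] M. Birkner and R. Sun. Annealed vs quenched critical points for a random walk pinning model. *Ann. Inst. Henri Poincaré Probab. Stat.* 46 (2010).

[7] E. Bolthausen. A note on the diffusion of directed polymers in a random environment. *Comm. Math. Phys.* 123 (1989).

[8] F. Comets, T. Shiga and N. Yoshida. Directed polymers in a random environment: path localization and strong disorder. *Bernoulli* 9 (2003).

[9] F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. *ALEA* 2 (2006).

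[10] F. Comets and N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. *Ann. Probab.* 34 (2006).

[11] F. Gerbino, G. Giachetti, P. Le Doussal and A. De Luca. Bayesian monitoring of a diffusive particle in one dimension. arXiv:2609.28655.

[12] G. Giacomin. *Random Polymer Models.* Imperial College Press, 2007.

[13] G. Giacomin and F. L. Toninelli. Estimates on path delocalization for copolymers at selective interfaces. *Probab. Theory Related Fields* 133 (2005).

[14] T. Jin and D. G. Martin. KPZ physics and phase transition in a classical single random walker under continuous measurement. arXiv:2204.00070.

[15] S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

[16] S. Junk and H. Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

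[17] S. W. P. Kim and A. Lamacraft. The planted directed polymer: inferring a random walk from noisy images. arXiv:2404.07263.

[18] H. Lacoin. New bounds for the free energy of directed polymers in dimension 1+1 and 1+2. *Comm. Math. Phys.* 294 (2010).

[19] H. Lacoin. The localization transition for the directed polymer in a random environment is smooth. Preprint, 2025.

[20] Q. Liu and F. Watbled. Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment. *Stochastic Process. Appl.* 119 (2009).

[21] E. McCulloch and A. Nahum. Bayesian tracking of a diffusing target in two and three dimensions. arXiv:2609.00144.

[22] C. Mukherjee and S. R. S. Varadhan. Brownian occupation measures, compactness and large deviations. *Ann. Probab.* 44 (2016).
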